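# Necessary and sufficient conditions for the solvability of the heat equation with a nonlinear boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the nonnegative measures that are initial data of solutions of the heat equation in a half-space with the boundary condition $\partial_\nu u=u^p$. For every dimension $N$, every $p>1$ and every existence time $T\in(0,\infty]$, a single explicit quantity is bounded whenever a solution exists, and a solution exists whenever it is small. This closes the gap between the necessary and the sufficient conditions of Hisa and Ishige. Near the boundary, their necessary condition is sufficient exactly when $N=1$ or $p\notin[1+1/N,2]$. For $p=1+1/N$ we also find the exact coefficient of the strongest admissible point singularity.

## 1. Introduction

Let $N\ge1$, $p>1$ and $D=\{x=(x',x_N)\in\mathbb R^N:x_N\ge0\}$. For a nonzero, nonnegative Radon measure $\mu$ on $D$, consider
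$$
\partial_tu=\Delta u\ \text{ in }\{x_N>0\},\qquad -\partial_{x_N}u=u^p\ \text{ on }\partial D,\qquad u(\cdot,0)=\mu. \tag{P}
$$
Let $\Gamma(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and let
$$G(x,y,t)=\Gamma(x-y,t)+\Gamma(x-(y',-y_N),t)$$
be the Neumann heat kernel. If $x$ or $y$ lies on $\partial D$, then $G(x,y,t)=2\Gamma(x-y,t)$. Put
$$
h(x,t)=h_\mu(x,t)=\int_DG(x,y,t)\,d\mu(y),\qquad Kg(x,t)=\int_0^t\!\!\int_{\partial D}G(x,z,t-s)g(z,s)\,dz\,ds .
$$
For $N=1$, $dz$ is the unit mass at $0$.

As in [HI], a *solution on* $(0,T)$ is a continuous function $u\ge0$ on $D\times(0,T)$ with $u=h+K(u^p)$. Define
$$
\kappa^*(\mu,T)=\sup\{\kappa\ge0:\ \text{(P) with datum }\kappa\mu\text{ has a solution on }(0,T)\}.
$$
By Proposition 5 below, a solution exists for every $\kappa<\kappa^*$. Throughout,
$$
p_*=1+\frac1N,\qquad p'=\frac p{p-1},\qquad a=\frac1{2(p-1)},\qquad d=N-\frac1{p-1}=N+1-p'.
$$
Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ depend only on $N$ and $p$.

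### 1.1. Previous results

The best explicit conditions that I know of for (P) are those of Hisa and Ishige [HI], which followed work of Ishige and Sato [IS]. Set
$$\varphi_T(\sigma)=\sigma^d\quad(p\ne p_*),\qquad \varphi_T(\sigma)=[\log(e+\sqrt T/\sigma)]^{-N}\quad(p=p_*).$$

* **Necessary condition** [HI, Theorem 1.1]. If there is a solution on $(0,T)$, $T<\infty$, then for each $\delta>0$,
$$
e^{-(1+\delta)x_N^2/4\sigma^2}\mu(B(x,\sigma))\le C_\delta\,\varphi_T(\sigma)\qquad(x\in D,\ 0<\sigma\le\sqrt T). \tag{1.1}
$$
* **Sufficient conditions** [HI, Theorems 1.3–1.5]. These require $e^{-(1-\delta)y_N^2/4T}d\mu(y)$ to be small on balls of radius $\sqrt T$. For $p\ge p_*$ they also require that, in the strip $\{y_N<\sqrt T\}$, $\mu$ is a function satisfying a stronger version of (1.1), in $L^\alpha$ with $\alpha>1$ or in $L(\log L)^\beta$.

These conditions differ far from the boundary for every $p$, and near the boundary for $p\ge p_*$.

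For $p=p_*$, a singularity $\kappa|x|^{-N}|\log|x||^{-N-1}$ at the origin is known to be admissible for small $\kappa$ and inadmissible for large $\kappa$ [HI, H]. Those papers do not determine the threshold.

Baras and Pierre [BP] gave an abstract duality criterion for equations with a positive kernel. For the different problem $\partial_tu=\Delta u+u^p$ in $\mathbb R^N$, capacitary criteria for global existence are due to Nguyen [N] and to Diebou and Phuc [DP].

### 1.2. New results

Let $\mathcal Q_T$ be the family of dyadic cubes resting on the boundary:
$$
Q=\ell\big((m,0)+[0,1)^N\big),\qquad m\in\mathbb Z^{N-1},\quad \ell=\ell(Q)\in\{2^{-k}\sqrt T:k=0,1,\dots\}.
$$
For $T=\infty$ we allow all $\ell\in2^{\mathbb Z}$. Define
$$
A_T(\mu)=\sup_{P\in\mathcal Q_T,\ \mu(P)>0}\Bigg[\frac1{\mu(P)}\sum_{Q\in\mathcal Q_T,\ Q\subset P}\mu(Q)\Big(\frac{\mu(Q)}{\ell(Q)^d}\Big)^{p-1}\Bigg]^{\frac1{p-1}},
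$$
$$
F_T(\mu)=T^{-d/2}\sup_{x\in\partial D,\ R\ge1}R^{-\frac1{p-1}}\int_{\{|y'-x'|<\sqrt T,\ y_N<R\sqrt T\}}e^{-y_N^2/4T}\,d\mu(y),\qquad F_\infty=0 .
$$

The quantity $A_T$ has an equivalent form that is linear in $\mu$. The upper halves $W(Q)=\{y\in Q:y_N\ge\ell(Q)/2\}$ partition $\{0<y_N<\sqrt T\}$. For a function $\psi$, let $\psi^\sharp$ equal the mean $\psi_{W(Q)}$ on each $W(Q)$, and let $\psi^\sharp=\psi$ on $\partial D$. Let $S_T(\mu)$ be the least constant such that
$$
\int_{\{0\le y_N<\sqrt T\}}|\psi^\sharp|^{p'}d\mu\le S_T(\mu)\int_{\{0<y_N<\sqrt T\}}\big(|\nabla\psi|^{p'}+T^{-p'/2}|\psi|^{p'}\big)\,y_N\,dy \tag{1.2}
$$
for all compactly supported Lipschitz functions $\psi$ on $\mathbb R^N$.

**Theorem 1 (characterization).** *For all $N\ge1$, $p>1$, $0<T\le\infty$ and $\mu$,*
$$
\frac1{\kappa^*(\mu,T)}\asymp A_T(\mu)+F_T(\mu)\asymp S_T(\mu)+F_T(\mu),
$$
*with infinite values allowed. Thus $A_T+F_T\le C$ is necessary, and $A_T+F_T\le c$ is sufficient, for solvability on the same interval $(0,T)$.*

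*For $0<\kappa<\kappa^*$, the minimal solution with datum $\kappa\mu$ satisfies*
$$
\kappa h\le u\le\big(1-(\kappa/\kappa^*)^{p-1}\big)^{-\frac1{p-1}}\kappa h\quad\text{in }D\times(0,T). \tag{1.3}
$$

In particular, the loss $\delta$ disappears. The correct weight is $e^{-y_N^2/4T}$, with the polynomial correction in $F_T$.

For balls centred on $\partial D$, condition (1.1) amounts to a bound on
$$M_T(\mu)=\sup_{Q\in\mathcal Q_T}\frac{\mu(Q)}{\varphi_T(\ell(Q))}.$$

**Theorem 2 (when the ball condition suffices).**

(a) *If $N=1$, or $p<p_*$, or $p>2$, then $1/\kappa^*(\mu,T)\asymp M_T(\mu)+F_T(\mu)$ for all $T<\infty$. For $p>2$ this also holds for $T=\infty$.*

(b) *If $N\ge2$ and $p_*\le p\le2$, there is a compactly supported $\mu$ with $\mu(B(x,\sigma))\le C\varphi_1(\sigma)$ for all $x$ and $0<\sigma\le1$, such that $\kappa^*(\mu,T)=0$ for all $T>0$.*

**Theorem 3 (the exact critical singularity).** *Let $p=p_*$, and put*
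$$
d\mu_*=|y|^{-N}\Big[\log\Big(e+\frac1{|y|}\Big)\Big]^{-N-1}dy,\qquad \kappa_N=\frac{(N\pi)^N}{|\mathbb S^{N-1}|}\Big(1+\frac1N\Big)^{\frac{N^2-3N-2}2}.
$$

(a) *If $\mu\le\kappa\mu_*+M\,dy$ for some $\kappa<\kappa_N$ and $M<\infty$, then (P) has a local-in-time solution.*

(b) *If $\mu\ge\kappa\mu_*$ near $0$ for some $\kappa>\kappa_N$, then (P) has no local-in-time solution.*

For example, $\kappa_1=\pi/8$ and $\kappa_2=8\pi/9$. No claim is made at the endpoints $\kappa=\kappa_N$ and $\kappa=\kappa^*$.

Let $T(\mu)$ be the life span, that is, the supremum of the existence times. The next result refines the limits in [HI, Theorems 6.3 and 6.8].

**Corollary 4.** (a) *If $z_N>0$, then as $\kappa\to\infty$,*
$$
\frac{z_N^2}{4T(\kappa\delta_z)}=\log\kappa+\Big(\frac N2-\frac1{p-1}\Big)\log\log\kappa+O(1).
$$
(b) *Let $d\mu=e^{y_N^2/4}dy$ and let $\kappa>0$ be small. If $p\le2$, then $T(\kappa\mu)=1$. If $p>2$, then $1-T(\kappa\mu)\asymp\kappa^{2(p-1)/(p-2)}$.*

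### 1.3. Sources of the methods

Section 2 adapts the concave change of unknown of [BCMR] and of Brezis and Cabré [BC]. Pointwise criteria of the same type as Proposition 5 appear in [BC, KV, GV], and I use it only as a tool.

Conditions like $A_T<\infty$, and their relation to trace inequalities, go back to Kerman and Sawyer [KS] and to Arcozzi, Rochberg and Sawyer [ARS]. The splitting of the potential in Section 4.2 follows Kalton and Verbitsky [KV]. For $\partial_tu=\Delta u+u^p$, the insufficiency of ball conditions was shown by Takahashi [T].

## 2. A pointwise criterion

Write $\Sigma_T=\partial D\times(0,T)$. A *supersolution* for $\mu$ is a measurable function $v\ge0$ on $\Sigma_T$ with
$$h+K(v^p)\le v<\infty\quad\text{a.e. on }\Sigma_T.$$
It is also a supersolution for every smaller datum.

For $0<s<t$ we have $|z|^2/t\le|x|^2/s+|x-z|^2/(t-s)$. Therefore
$$
G(x,y,s)\le(t/s)^{N/2}e^{|x-z|^2/4(t-s)}\,G(z,y,t). \tag{2.1}
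$$
By dominated convergence, if $h$ is finite a.e. on $\Sigma_T$, then it is finite, positive and continuous on $D\times(0,T)$.

Also $\int_{\partial D}G(x,z,\tau)\,dz\le(\pi\tau)^{-1/2}$. Hence $Kg$ is continuous when $g$ is bounded, since the times $t-s<\eta$ contribute $O(\sqrt\eta)$ uniformly.

Put $\Lambda_T(\mu)=\sup_{\Sigma_T}K(h^p)/h$, with $\Lambda_T=\infty$ if $h$ is not finite.

**Proposition 5.** (i) *Suppose $\mu$ has a supersolution on $(0,T)$. Then for $0<\theta<1$ the datum $\theta\mu$ has a minimal solution $u$ on $(0,T)$, and*
$$\theta h\le u\le(1-\theta^{p-1})^{-\frac1{p-1}}\theta h .$$
*Moreover, $\Lambda_T(\mu)\le1/(p-1)$.*

(ii) *If $\kappa^{p-1}\Lambda_T(\mu)<(p-1)^{p-1}p^{-p}$, then $\kappa\mu$ has a solution on $(0,T)$.*

*Proof.* Let $\gamma=\theta^{1-p}-1$ and
$$\Phi(\xi,\eta)=(\xi^{1-p}+\gamma\eta^{1-p})^{-\frac1{p-1}}\qquad(\xi,\eta>0).$$
This function is increasing in both variables and homogeneous of degree one. It satisfies
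$$\Phi(\eta,\eta)=\theta\eta,\qquad \Phi\le\gamma^{-2a}\eta,\qquad \Phi_\xi=(\Phi/\xi)^p=\big(1+\gamma(\xi/\eta)^{p-1}\big)^{-p'}.$$
So $\Phi_\xi\le1$, and $\Phi_\xi$ decreases in $\xi$. By homogeneity, $\Phi$ is jointly concave.

*Step 1.* Let $g\ge0$ be bounded and measurable. Put $\tilde u=h+Kg$, $w=\Phi(\tilde u,h)$ and $q=\Phi_\xi(\tilde u,h)$. We claim that
$$
w\ge\theta h+K(qg)\quad\text{in }D\times(0,T). \tag{2.2}
$$
Fix $(x,t)$ and put $\tau=t/n$, $t_k=k\tau$. Let $\mathsf P_\tau$ be the Markov operator with kernel $G(\cdot,\cdot,\tau)$, and let
$$R_k(y)=\int_{t_k}^{t_{k+1}}\!\!\int_{\partial D}G(y,z,t_{k+1}-s)g(z,s)\,dz\,ds.$$
Then $\tilde u(t_1)=h(t_1)+R_0$, and $\tilde u(t_{k+1})=\mathsf P_\tau\tilde u(t_k)+R_k$ for $k\ge1$. Concavity gives $w(t_1)\ge\theta h(t_1)+q(t_1)R_0$. Together with Jensen's inequality it also gives
$$
w(t_{k+1})\ge\Phi\big(\mathsf P_\tau\tilde u(t_k),\mathsf P_\tau h(t_k)\big)+q(t_{k+1})R_k\ge \mathsf P_\tau w(t_k)+q(t_{k+1})R_k .
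$$
Let $s^+$ denote the first grid point after $s$. Iterating, we obtain
$$
w(x,t)\ge\theta h(x,t)+\int_0^{t-\tau}\!\!\int_{\partial D}g(z,s)\Big[\int_DG(x,y,t-s^+)q(y,s^+)G(y,z,s^+-s)\,dy\Big]dz\,ds .
$$
Since $q$ is bounded and continuous, the bracket tends to $G(x,z,t-s)q(z,s)$ as $n\to\infty$. Fatou's lemma proves (2.2).

*Step 2.* Let $v$ be a supersolution. Put $g_j=\min(v^p,j)$, $u_j=h+Kg_j$, and let $U$ be the increasing limit of $\Phi(u_j,h)$. Then $U\le\gamma^{-2a}h$ everywhere.

Almost everywhere on $\Sigma_T$ we have $u_j\le v$, hence $\Phi_\xi(u_j,h)\ge\Phi_\xi(v,h)$ and $U\le\Phi(v,h)$. By (2.2) and monotone convergence,
$$
U\ge\theta h+K\big(\Phi_\xi(v,h)v^p\big)=\theta h+K\big(\Phi(v,h)^p\big)\ge\theta h+K(U^p)
$$
everywhere. So the Picard iterates starting from $\theta h$ increase to the minimal nonnegative solution $u\le U$ of $u=\theta h+K(u^p)$. Since $\gamma^{-2a}=\theta(1-\theta^{p-1})^{-1/(p-1)}$, the stated bounds hold.

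To see that $u$ is continuous, fix $(x_0,t_0)$ and a small $\eta>0$. On the set $\{|z-x_0|\le1,\ |s-t_0|\le\eta\}$ the source $u^p$ is bounded, so this part contributes a continuous function. For $(z,s)$ outside this set and $(x,t)$ near $(x_0,t_0)$, the kernel $G(x,z,t-s)\mathbf 1_{s<t}$ is continuous in $(x,t)$. It is also bounded by a fixed multiple of $G(x_0,z,t_0+2\eta-s)$. Since $K(u^p)(x_0,t_0+2\eta)<\infty$, dominated convergence applies.

Finally,
$$\theta^pK(h^p)\le u-\theta h\le\theta h\big[(1-\theta^{p-1})^{-\frac1{p-1}}-1\big].$$
Dividing by $\theta^p$ and letting $\theta\to0$ gives $K(h^p)\le h/(p-1)$. This proves (i).

*Step 3.* If $\tilde\kappa^{p-1}\Lambda_T=(p-1)^{p-1}p^{-p}$, then $p'\tilde\kappa h$ is a supersolution for $\tilde\kappa\mu$. So (ii) follows from (i). ∎

Consequently $\kappa^*$ is also the threshold for the existence of supersolutions. It is nonincreasing in $\mu$ and in $T$. Applying (i) to $\tilde\kappa\mu$ and letting $\tilde\kappa\uparrow\kappa^*$ gives (1.3).

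## 3. The dyadic condition and the weighted Sobolev inequality

For a measure $\nu$, let
$$\mathcal E(\nu)=\sum_{Q\in\mathcal Q_T}\nu(Q)^p\ell(Q)^{-d(p-1)}.$$
Note that $-d(p-1)=N+1-Np$. The dyadic Carleson embedding theorem gives
$$
\mathcal E(g\mu)\le(p')^pA_T(\mu)^{p-1}\int g^p\,d\mu\qquad(g\ge0). \tag{3.1}
$$
We recall the proof. Let $\mathcal Mg$ be the dyadic maximal function with respect to $\mu$. Take any finite family of cubes on which the $\mu$-mean of $g$ exceeds $\lambda$. Grouping them under the maximal ones shows that the sum of $\mu(Q)^p\ell(Q)^{-d(p-1)}$ over the family is at most $A_T^{p-1}\mu\{\mathcal Mg>\lambda\}$. Integrate against $p\lambda^{p-1}d\lambda$ and use Doob's inequality.

**Lemma 6.** $A_T(\mu)\asymp S_T(\mu)$.

*Proof.* Write $\|\psi\|^{p'}$ for the integral on the right of (1.2).

*The bound $S_T\le CA_T$.* Let $\delta_Q=|\psi_{W(Q)}-\psi_{W(\hat Q)}|$ if $Q$ has a parent $\hat Q\in\mathcal Q_T$, and $\delta_Q=|\psi_{W(Q)}|$ otherwise. Telescoping gives $|\psi^\sharp|\le\sum_Q\delta_Q\mathbf 1_Q$. For $T=\infty$ this uses the compact support of $\psi$.

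The boxes $\hat Q\cap\{y_N\ge\ell(Q)/2\}$ have bounded overlap, and $y_N\asymp\ell(Q)$ on them. Apply Poincaré's inequality on these boxes, and Hölder's inequality for cubes without a parent. Since $d=N+1-p'$, we get
$$\sum_Q\delta_Q^{p'}\ell(Q)^d\le C\|\psi\|^{p'}.$$
For $g\ge0$, Hölder's inequality and (3.1) now give
$$
\int|\psi^\sharp|g\,d\mu\le\sum_Q\delta_Q\int_Qg\,d\mu\le C\|\psi\|\,\mathcal E(g\mu)^{1/p}\le CA_T^{1/p'}\|\psi\|\,\|g\|_{L^p(\mu)} .
$$
The bound follows by duality.

*The bound $A_T\le CS_T$.* Take a finite family of cubes $Q\subset P$. Put $\beta_Q=(\mu(Q)/\ell(Q)^d)^{p-1}$ and
$$X=\sum\beta_Q\mu(Q)=\sum\beta_Q^{p'}\ell(Q)^d.$$
Choose Lipschitz functions with $\mathbf 1_Q\le\eta_Q\le\mathbf 1_{3Q}$ and $|\nabla\eta_Q|\le C/\ell(Q)$. Let $\psi=\sum\beta_Q\eta_Q$. Then $\psi^\sharp\ge\sum\beta_Q\mathbf 1_Q$, and
$$
|\nabla\psi|+T^{-1/2}\psi\le C\sum_\ell f_\ell,\qquad f_\ell=\ell^{-1}\sum_{\ell(Q)=\ell}\beta_Q\mathbf 1_{3Q}.
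$$
The function $f_\ell$ vanishes for $y_N>2\ell$, and the lengths $\ell$ are dyadic. So Hölder's inequality gives $(\sum_\ell f_\ell)^{p'}\le C\sum_\ell(\ell/y_N)f_\ell^{p'}$. Hence
$$\|\psi\|^{p'}\le C\sum_\ell\ell\int f_\ell^{p'}dy\le CX.$$
It follows that
$$X\le\int_P\psi^\sharp d\mu\le\mu(P)^{1/p}(CS_TX)^{1/p'},$$
that is, $X\le CS_T^{p-1}\mu(P)$. ∎

## 4. Proof of Theorem 1

The scaling $u\mapsto T^au(\sqrt Tx,Tt)$ replaces $\mu$ by $T^{-d/2}\mu(\sqrt T\,\cdot)$ and reduces a finite $T$ to $T=1$. The quantities $1/\kappa^*$, $A_T$ and $F_T$ are homogeneous of degree one in $\mu$. By Proposition 5 and Lemma 6, it suffices to prove two statements:

* if a solution exists, then $A_T+F_T\le C$;
* if $A_T+F_T\le c$, then a supersolution exists.

### 4.1. Necessity

*The bound on $A_T$.* Assume only that $\mu$ has a supersolution on $(0,T)$. Let $P\in\mathcal Q_T$ have positive measure, and put $\nu=\mu|_P$. Fix $x\in P\cap\partial D$ and $t=\ell(P)^2/2$. Proposition 5(i), applied to $\nu$, gives
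$$K(h_\nu^p)(x,t)\le \frac{h_\nu(x,t)}{p-1}\le C\ell(P)^{-N}\mu(P).$$
For $Q\subset P$, the sets $(Q\cap\partial D)\times(\ell(Q)^2/16,\ell(Q)^2/4)$ are disjoint and have measure $\frac3{16}\ell(Q)^{N+1}$. On the set belonging to $Q$,
$$h_\nu(z,s)\ge c\mu(Q)\ell(Q)^{-N},\qquad G(x,z,t-s)\ge c\ell(P)^{-N}.$$
Thus $\sum_{Q\subset P}\mu(Q)^p\ell(Q)^{N+1-Np}\le C\mu(P)$, which says that $A_T\le C$.

*The bound on $F_1$.* Let $u$ be a solution on $(0,1)$, and let $x\in\partial D$ and $R\ge1$. Put $s=(1+R^{-2})^{-1}$ and $\tau=(1-s)/2$.

The function $u(\cdot,1-\tau+\cdot)$ is a supersolution on $(0,\tau)$ for the datum $h(y,1-\tau)\,dy$. By the bound on $A_\tau$ just proved, the cube $Q\in\mathcal Q_\tau$ of side $\sqrt\tau$ containing $x$ satisfies
$$\int_Qh(y,1-\tau)\,dy\le C\tau^{d/2}.$$
So $h(y,1-\tau)\le C\tau^{-a}$ at some $y\in Q$. By (2.1),
$$h(x,s)\le C\tau^{-a}\le CR^{2a}.$$
Since $1/s=1+R^{-2}$, we have $G(x,y,s)\ge ce^{-y_N^2/4}$ whenever $|y'-x'|<1$ and $y_N<R$. Hence $F_1\le C$.

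### 4.2. Sufficiency for $T=1$

Let $\varepsilon=A_1(\mu)+F_1(\mu)$. For $x\in\partial D$ and $r\le1$, the set $B(x,r)\cap D$ is covered by at most $3^{N-1}$ cubes of $\mathcal Q_1$ with side in $[r,2r)$. Each satisfies $\mu(Q)\le A_1\ell(Q)^d$. Using $F_1$ for $1<r\le2$, we get
$$
\mu(B(x,r))\le C\varepsilon r^d\qquad(x\in\partial D,\ 0<r\le2). \tag{4.1}
$$
On $\Sigma_1$ define
$$
J_\nu(x,t)=\int_{\sqrt t}^1\frac{\nu(B(x,r))}{r^{N+1}}\,dr,\qquad J=J_\mu,\qquad V=J+\varepsilon(1-t)^{-a}.
$$
These functions are finite. We shall prove that
$$
h\le C_1V,\qquad K(V^p)\le C_2\varepsilon^{p-1}V\quad\text{on }\Sigma_1. \tag{4.2}
$$
Then $2C_1V$ is a supersolution as soon as $(2C_1)^pC_2\varepsilon^{p-1}\le C_1$.

*Step 1: the linear term.* For $z\in\mathbb R^N$, $0<t<1$ and $\bar t=\max(t,1/2)$,
$$
\Gamma(z,t)\le C\int_0^1\mathbf 1_{\{|z|<r,\ t<r^2\}}\frac{dr}{r^{N+1}}+Ce^{-|z|^2/4\bar t}. \tag{4.3}
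$$
For $|z|<1$ this follows from $\Gamma\le C\max(|z|,\sqrt t)^{-N}$. For $|z|\ge1$ the last term alone bounds $\Gamma$.

Let $R=(1-\bar t)^{-1/2}$, so that $1/\bar t\ge1+R^{-2}$. Decompose $D$ into unit cells in $y'$ and layers $jR\le y_N<(j+1)R$. For $x\in\partial D$ this gives
$$
\int_De^{-|x-y|^2/4\bar t}d\mu(y)\le CF_1\sum_{j\ge0}e^{-j^2/4}\big((j+1)R\big)^{2a}\le CF_1(1-t)^{-a}.
$$
Therefore
$$
h\le CJ+CF_1(1-t)^{-a}\quad\text{on }\Sigma_1, \tag{4.4}
$$
which gives the first inequality in (4.2).

*Step 2: an energy estimate.* Hardy's inequality states that, for $f\ge0$,
$$\int_0^\infty\Big(\int_\rho^\infty f\Big)^p\rho\,d\rho\le(p/2)^p\int_0^\infty f(\rho)^p\rho^{p+1}d\rho.$$
With $t=\rho^2$ it yields
$$
\iint_{\Sigma_1}J_\nu^p\le C\int_0^1\rho^{1-Np}\int_{\partial D}\nu(B(x,\rho))^p\,dx\,d\rho
\le C\int_0^1\rho^{N-Np}\!\!\sum_{\rho\le\ell(Q)<2\rho}\!\!\nu(Q)^p\,d\rho\le C\mathcal E(\nu).
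$$
By (3.1), for every Borel set $E$,
$$
\iint_{\Sigma_1}J_{\mu|_E}^p\le C\varepsilon^{p-1}\mu(E). \tag{4.5}
$$

*Step 3: the estimate of $K(J^p)$.* Fix $(x,t)\in\Sigma_1$ and let
$$Z_r=\{(z,s)\in\Sigma_t:|z-x|<r,\ t-s<r^2\}.$$
This set has measure at most $Cr^{N+1}$. By (4.3),
$$
K(J^p)(x,t)\le C\int_0^1\Big(\iint_{Z_r}J^p\Big)\frac{dr}{r^{N+1}}+C\iint_{\Sigma_1}e^{-|x-z|^2/4}J(z,s)^p\,dz\,ds. \tag{4.6}
$$
If $w\in\partial D$ and $|z-w|<1$, then $J(z,s)=J_{\mu|_{B(w,2)}}(z,s)$. By (4.5) and (4.1), the last term of (4.6) is therefore at most $C\varepsilon^p$.

For the first term, put $r_0=\sqrt t/2$ and
$$\omega(r)=\int_r^1\frac{\mu(B(x,2\rho))}{\rho^{N+1}}\,d\rho .$$
By (4.1), $\omega(r)\le C\varepsilon r^{-2a}$, so $r\omega(r)^{p-1}\le C\varepsilon^{p-1}$. There are two cases.

* If $r<r_0$, then $\sqrt s>r_0>|z-x|$ on $Z_r$. Hence $J\le\omega(r_0)$ there.
* If $r\ge r_0$, split the integral defining $J$ at radius $r$. This gives $J\le J_{\mu|_{B(x,2r)}}+\omega(r)$ on $Z_r$, and so by (4.5),
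$$\iint_{Z_r}J^p\le C\varepsilon^{p-1}\mu(B(x,2r))+Cr^{N+1}\omega(r)^p .$$

The first term of (4.6) is thus at most
$$C\varepsilon^{p-1}\omega(r_0)+C\Big[r_0\omega(r_0)^p+\int_{r_0}^1\omega^p\,dr\Big].$$
By Fubini's theorem the bracket equals $p\int_{r_0}^1r\omega^{p-1}|\omega'|\,dr$, which is at most $C\varepsilon^{p-1}\omega(r_0)$. A change of variables and (4.1) give $\omega(r_0)\le2^NJ(x,t)+C\varepsilon$. We conclude that
$$K(J^p)\le C\varepsilon^{p-1}(J+\varepsilon).$$

*Step 4.* Since $ap=a+\frac12$,
$$
K\big((1-s)^{-ap}\big)(x,t)\le\int_{-\infty}^t\frac{(1-s)^{-a-1/2}}{\sqrt{\pi(t-s)}}\,ds=C(1-t)^{-a}. \tag{4.7}
$$
Together with Step 3, this proves (4.2).

### 4.3. Sufficiency for $T=\infty$

Take $\varepsilon=A_\infty(\mu)$, and replace the upper limit $1$ by $\infty$ in all integrals over radii. Then (4.1) holds for all $r>0$, so $J\le C\varepsilon t^{-a}<\infty$.

Inequality (4.3) now holds for all $t>0$ without its last term, and $\omega(r_0)=2^NJ(x,t)$. Steps 1–3 give (4.2) on $\Sigma_\infty$ with $V=J$. This completes the proof of Theorem 1. ∎

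## 5. Proofs of Theorem 2 and Corollary 4

**Proof of Theorem 2(a).** Take $T=1$. We first check that $M_1\le CA_1$. For $p\ne p_*$, use the term $Q=P$ in the definition of $A_1$. For $p=p_*$ we have $d=0$. If $\ell(Q)=2^{-k}$, then $Q$ and its $k$ ancestors give, by (3.1),
$$(k+1)\mu(Q)^p\le\mathcal E(\mu|_Q)\le CA_1^{p-1}\mu(Q).$$
Hence $\mu(Q)\le CA_1(k+1)^{-N}$, as required.

By Theorem 1, it remains to show that $1/\kappa^*\le C(M_1+F_1)$. The following three cases cover the hypothesis.

*Case $p<p_*$.* Here $d<0$, and $\mu(Q)\le M_1$ for all $Q\in\mathcal Q_1$. So
$$A_1^{p-1}\le M_1^{p-1}\sum_{k\ge0}2^{kd(p-1)}\le CM_1^{p-1}.$$

*Case $N=1$, $p=2$.* The numbers $m_k=\mu([0,2^{-k}))$ are nonincreasing, and $m_k\le CM_1/(k+1)$. Therefore
$$\sum_{k\ge j}m_k^2\le\int_0^\infty\min(m_j,CM_1/\xi)^2\,d\xi=2CM_1m_j.$$
So again $A_1\le CM_1$.

*Case $p>2$.* Here $J\le CM_1t^{-a}$. By (4.4), $h\le C(M_1+F_1)V_0$ on $\Sigma_1$, where $V_0=t^{-a}+(1-t)^{-a}$. Since $ap=a+\frac12<1$, we have $K(s^{-ap})=Ct^{-a}$ on $\Sigma_1$. With (4.7), this gives $K(V_0^p)\le CV_0$. So a multiple of $V_0$ is a supersolution when $M_1+F_1$ is small. For $T=\infty$, use $V_0=t^{-a}$ and $M_\infty\le A_\infty$. ∎

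**Proof of Theorem 2(b).** Now $0\le d\le N-1$. Put
$$n_k=\lfloor dk\rfloor\quad(d>0),\qquad n_k=\Big\lfloor N\log_2\Big(1+\frac k{2N}\Big)\Big\rfloor\quad(d=0).$$
In both cases $n_0=0$ and $0\le n_k-n_{k-1}\le N-1$.

Define a random point of $[0,1)^{N-1}\times\{0\}$ through its binary digits. The $k$-th digits of the first $n_k-n_{k-1}$ coordinates are independent fair bits, and the other $k$-th digits are $0$. Let $\mu$ be the law of this point.

Exactly $2^{n_k}$ cubes of side $2^{-k}$ carry mass, and each has mass $2^{-n_k}\asymp\varphi_1(2^{-k})$. This gives the ball condition. On the other hand,
$$
\sum_{\ell(Q)=2^{-k}}\mu(Q)^p\ell(Q)^{-d(p-1)}=2^{(dk-n_k)(p-1)}\ge\Big(1+\frac k{2N}\Big)^{-1},
$$
which is not summable in $k$. So for each $T=4^{-j}$ we have $\mathcal E(\mu)=\infty$, and $A_T(\mu)=\infty$ by (3.1). Theorem 1 and monotonicity in $T$ finish the proof. ∎

**Proof of Corollary 4.** (a) For $T<z_N^2$ we have $A_T(\delta_z)=0$ and
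$$F_T(\delta_z)=z_N^{-2a}\,T^{2a-N/2}e^{-z_N^2/4T}.$$
Put $\xi=z_N^2/4T$. By Theorem 1, there is a solution on $(0,T)$ if $\kappa\xi^{N/2-2a}e^{-\xi}$ is small, and there is none if it is large. The constants here depend on $z_N$. Take $\xi=\log\kappa+(N/2-2a)\log\log\kappa\pm C'$ with $C'$ large.

(b) For $T>1$ we have $F_T=\infty$. Let $\frac12\le T\le1$. Then $(\mu(Q)/\ell(Q)^d)^{p-1}\le C\ell(Q)$, so $A_T\le C$. Also
$$F_T\asymp\sup_{R\ge1}R^{-2a}\min\{R,(1-T)^{-1/2}\}.$$
This is comparable to $1$ if $p\le2$, and to $(1-T)^{a-1/2}$ if $p>2$. Apply Theorem 1. ∎

## 6. Proof of Theorem 3

Let $p=1+1/N$ and $L(t)=\log(1/t)$. Direct integration gives
$$
\mu_*(B(0,\sqrt t))=(b+o(1))L(t)^{-N}\quad(t\to0),\qquad b=\frac{2^{N-1}|\mathbb S^{N-1}|}N, \tag{6.1}
$$
$$
\|2\Gamma(\cdot-y,s)\|_{L^p(\partial D)}=\Big(\frac{c_N}s\Big)^{1/p}e^{-y_N^2/4s},\qquad c_N=\frac{2^p\,p^{-(N-1)/2}}{4\pi}. \tag{6.2}
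$$
The constant $\kappa_N$ satisfies $\kappa_Nb=N^{N-1}c_N^{-N}p^{-N-1}$. Equivalently,
$$
\kappa_N^{p-1}\,\frac{c_Nb^{1/N}}N=\frac{(p-1)^{p-1}}{p^p},\qquad \kappa_Nb=\max_{\alpha\ge0}\Big(\alpha-\frac{c_N}N\alpha^p\Big). \tag{6.3}
$$
In this section $h=h_{\mu_*}$.

### Step 1: bounds on $h$

As $s\to0$,
$$
\|h(\cdot,s)\|_{L^p(\partial D)}\le(b+o(1))L(s)^{-N}(c_N/s)^{1/p},\qquad h(0,s)\le Cs^{-N/2}L(s)^{-N}. \tag{6.4}
$$
To prove this, split $\mu_*$ at the radius $r=\sqrt s\,L(s)^{N+1}$. The inner part has mass $(b+o(1))L(s)^{-N}$. By (6.2), Minkowski's inequality and $G\le Cs^{-N/2}$, it obeys both bounds.

The outer part has density at most $r^{-N}$, which suffices for the second bound. For the first, the part in $\{\rho\le|y|<2\rho\}$ has density at most $\rho^{-N}\mathbf 1_{\{|y'|<2\rho\}}$. It contributes at most $C\rho^{-N+(N-1)/p}=C\rho^{-2/p}$ to the $L^p$ norm. Summing over $\rho=2^jr$, $j\ge0$, gives $Cs^{-1/p}L(s)^{-2N}$, which is negligible.

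### Step 2: existence

We show that
$$
\limsup_{T\to0}\Lambda_T(\mu_*)\le c_Nb^{1/N}/N. \tag{6.5}
$$
Let $x\in\partial D$. Below, $o(1)$ refers to $t\to0$ and is uniform in $x$. For $z\in\partial D$ and $y\in D$, completing the square gives
$$
G(x,z,t-s)G(z,y,s)=G(x,y,t)\cdot2\Gamma\Big(z-y-\frac st(x-y),\ s\Big(1-\frac st\Big)\Big).
$$
Write $h(z,s)^p=h(z,s)^{p-1}\int G(z,y,s)\,d\mu_*(y)$. Apply Hölder's inequality in $z$, and then (6.2) and (6.4). The result is
$$
\frac{K(h^p)(x,t)}{h(x,t)}\le(1+o(1))\,c_Nb^{1/N}\int_DI(y)\,d\Pi(y), \tag{6.6}
$$
where $d\Pi=G(x,y,t)\,d\mu_*(y)/h(x,t)$ is a probability measure and
$$
I(y)=\int_0^t\Big(1-\frac st\Big)^{-1/p}e^{-(1-s/t)y_N^2/4s}\,\frac{ds}{sL(s)} .
$$

Define the nonincreasing function
$$\zeta(\rho)=\int_0^t\mathbf 1_{\{\rho^2<s\}}\frac{ds}{sL(s)}.$$
We have $L(s)\ge L(t)$ for $s<t$, and
$$
\int_0^t\Big[\Big(1-\frac st\Big)^{-1/p}-1\Big]\frac{ds}s\le C,\qquad\int_0^{\min(t,y_N^2)}e^{-(1-s/t)y_N^2/4s}\frac{ds}s\le C.
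$$
For the second bound, split the integral at $s=t/2$. With $\varrho=\min(|y'|,\sqrt t)$, it follows that
$$
I(y)\le\zeta(y_N)+\frac C{L(t)}\le\zeta(|y|)+\frac{C+2\log^+(\varrho/y_N)}{L(t)} .
$$
For fixed $y'$, the density of $\Pi$ varies by at most a factor $C$ on $0<y_N<\varrho$. Hence $\int\log^+(\varrho/y_N)\,d\Pi\le C$, and
$$\int I\,d\Pi\le\int\zeta(|y|)\,d\Pi+o(1).$$

By the symmetry $y'\mapsto-y'$, the law of $|y|$ under $\Pi$ is, up to normalization, the corresponding law for $x=0$ multiplied by
$$H(\rho)=\int_{\mathbb S^{N-1}\cap D}\cosh\Big(\frac{\rho\,x\cdot e}{2t}\Big)\,de.$$
The function $H$ is nondecreasing and $\zeta$ is nonincreasing. By Chebyshev's integral inequality, the mean of $\zeta(|y|)$ is largest when $x=0$. Fubini's theorem and (6.1) now give
$$
\int\zeta(|y|)\,d\Pi\le\frac{\int\zeta(|y|)\,d\mu_*}{\int e^{-|y|^2/4t}\,d\mu_*}
\le\frac{\displaystyle\int_0^t\mu_*(B(0,\sqrt s))\frac{ds}{sL(s)}}{e^{-1/(4L(t))}\,\mu_*\big(B(0,\sqrt{t/L(t)})\big)}=\frac1N+o(1).
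$$
With (6.6), this proves (6.5).

By (6.3) and Proposition 5(ii), $\kappa\mu_*$ has a local solution for every $\kappa<\kappa_N$. Every constant datum also has one, since $\Lambda_T(dy)\le C\sqrt T$.

Given $\mu$ as in (a), choose $\theta<1$ with $\kappa/\theta^2<\kappa_N$. Let $u_1$ and $u_2$ be local solutions with data $\kappa\theta^{-2}\mu_*$ and $M\theta^{-1}(1-\theta)^{-1}dy$. By convexity, $\theta u_1+(1-\theta)u_2$ is a supersolution for $\mu/\theta$. Proposition 5(i) proves (a).

### Step 3: nonexistence

Suppose that $\mu$ as in (b) has a solution. Decrease $\kappa$ slightly, keeping $\kappa>\kappa_N$. By Proposition 5(i), for some $r_1>0$ the datum $\nu=\kappa\mu_*|_{B(0,r_1)}$ has a local solution $u$ bounded by a constant multiple of $h$. Put
$$
m(t)=\nu(B(0,\sqrt t))+\int_0^t\!\!\int_{\partial D\cap B(0,\sqrt t)}u^p\,dz\,ds,\qquad\alpha=\liminf_{t\to0}L(t)^Nm(t).
$$
The integral equation gives $u(0,2t)\ge ct^{-N/2}m(t)$. So $\alpha<\infty$ by (6.4), and $\alpha\ge\kappa b>0$ by (6.1).

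Fix $\theta\in(0,1)$ and $R\ge1$. By scaling and continuity, there is $\eta\in(0,1)$ such that
$$G(x,y,t-s)\ge\theta G(x,0,t)\quad\text{for }|x|<R\sqrt t,\ |y|<\sqrt{\eta t},\ 0\le s<\eta t.$$
For small $t$ and $|x|<R\sqrt t$, the integral equation therefore gives
$$u(x,t)\ge\theta\,m(\eta t)\,G(x,0,t)\ge\theta^2\alpha L(t)^{-N}G(x,0,t).$$

Let
$$c_{N,R}=s\int_{\partial D\cap B(0,R\sqrt s)}G(z,0,s)^p\,dz.$$
This number does not depend on $s$, and by (6.2) it tends to $c_N$ as $R\to\infty$. Inserting the lower bound for $u$ into the definition of $m$, we find that for small $t$,
$$
m(t)\ge\nu(B(0,\sqrt t))+(\theta^2\alpha)^pc_{N,R}\int_0^{t/R^2}\frac{ds}{sL(s)^{N+1}} .
$$
The last integral equals $L(t/R^2)^{-N}/N$. Multiply by $L(t)^N$ and take the lower limit as $t\to0$. Then let $\theta\to1$ and $R\to\infty$. This gives
$$\alpha\ge\kappa b+\frac{c_N}N\alpha^p.$$
By (6.3), $\kappa\le\kappa_N$, a contradiction. This proves (b). ∎
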